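# A short proof of the Gaussian limit law for terminal chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtiel and Yeats proved a central limit theorem for a class of statistics of random connected chord diagrams, including the number of terminal chords. We derive it from one injection and the central limit theorem for bounded independent variables. The proof needs no generating functions and no prior information on the number of connected diagrams. It also corrects the constants when the statistic has a linear term. The same injection gives the limit law that Courtiel and Yeats conjectured for the first terminal chord, and hence their asymptotic mean $2n/3$.

## 1. The theorem

A *chord diagram* of size $n$ is a perfect matching of $\{1,\dots,2n\}$. There are $(2n-1)!!$ of them. We write a diagram as a word in which each of $n$ letters, the *chords*, occurs twice. The names of the letters are immaterial. The first letter is the *root*.

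Two chords *cross* if their occurrences alternate, and a diagram is *connected* if its crossing graph is connected. Let $\mathcal D_n$ be the set of connected diagrams of size $n$, let $c_n=|\mathcal D_n|$, and let $X_n$ be uniform on $\mathcal D_n$.

Let $D$ be connected of size $s\ge2$. Choose a *gap* $g\in\{1,\dots,2s-1\}$ and write $D=UV$, where $U$ has length $g$. With new letters $a,b$, define three *moves* at that gap:

$$
D^{(1)}=a\,U\,a\,V,\qquad D^{(2)}=a\,b\,U\,a\,V\,b,\qquad D^{(3)}=a\,U\,b\,a\,b\,V .
$$

Deleting the root of $D^{(i)}$ leaves, respectively, $D$ alone, one chord above $D$, or one chord below $D$. These are the three cases considered in [CY, §4.1].

**Theorem 1.** *Let $\lambda_1,\lambda_2,\lambda_3$ be real numbers. Let $f$ be a real function on connected diagrams such that*

$$
f(D^{(i)})=f(D)+\lambda_i\qquad(i=1,2,3)
$$

*for every connected $D$ of size at least $2$ and every gap. Put*

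$$
\alpha=\lambda_2-2\lambda_1,\qquad \beta=\lambda_3-2\lambda_1,\qquad
\mu=\frac{\alpha+\beta}{2},\qquad \sigma^2=\frac{\alpha^2+\beta^2}{2}.
$$

*Then*

$$
\frac{f(X_n)-\lambda_1n-\mu\ln n}{\sqrt{\ln n}}\ \Longrightarrow\ \mathcal N(0,\sigma^2).
$$

Here $\Rightarrow$ denotes convergence in distribution, and $\mathcal N(0,0)$ is the point mass at $0$. Nothing is assumed about $f$ on diagrams that do not result from a move, not even a growth bound.

### Relation to the original statement

This is the main limit theorem, or "meta-theorem", of Courtiel and Yeats [CY, Theorem 16]. They state it for integers $\lambda_i$ that are not all equal. Every function satisfying their hypothesis satisfies ours. When $\lambda_1=0$, as in both of their applications, the conclusions are identical.

When $\lambda_1\ne0$, their constants need a correction: they have $\lambda_i-\lambda_1$ where we have $\lambda_i-2\lambda_1$. For example, let $f$ be the number of chords, so that $(\lambda_1,\lambda_2,\lambda_3)=(1,2,2)$. Their formulas give $\mu=\sigma^2=1$, although $f(X_n)=n$ is deterministic. The slip occurs in their reduction to $\lambda_1=0$, which overlooks that moves 2 and 3 add two chords. All statements and numbers quoted from [CY] refer to the arXiv version.

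### Previous work

The only earlier proof I know is the one in [CY]. It has four stages.

1. It obtains an asymptotic expansion of $c_{n-1}/c_n$ from Stein's quadratic recurrence and the Stein–Everett inequalities $(2n-1)c_{n-1}<c_n<2nc_{n-1}$, valid for $n\ge5$ [SE] (Proposition 8 and Lemma 9).
2. It deduces an approximate recurrence for the law of $f(X_n)$ (Lemma 19).
3. It drops the error term, solves a differential equation for a bivariate generating function, and applies the quasi-powers theorem (Lemma 20).
4. It controls the propagation of the dropped error by a separate induction (Lemma 21).

There are related results for maps. Connected diagrams correspond to bridgeless rooted maps, with terminal chords corresponding to vertices [CYZ]. For unrestricted rooted maps, Bodini, Courtiel, Dovgal and Hwang [BCDH] obtained a Gaussian law for the number of vertices and a $\mathrm{Beta}(1,\frac12)$ law for the number of edges at the root vertex. Their method is to linearize Riccati equations. Those results concern particular statistics on a different class and do not contain Theorem 1.

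### What is new

Our proof uses none of the four stages. We encode sequences of moves by strings of independent uniform symbols, which gives an injection into $\mathcal D_n$.

The main observation is that **injectivity alone forces this map to be almost surjective**. Injectivity shows that the bounded sequence $c_n/(2n-1)!!$ is almost increasing, so it converges. Its convergence then shows that the image contains almost every diagram. The exceptional diagrams never have to be described or counted.

Section 2 contains the whole proof. Apart from elementary probability, it uses only the following case of Lindeberg's theorem [B, Theorem 27.2].

> **CLT.** Suppose each $S_n$ is a finite sum of independent random variables, all bounded in absolute value by a constant independent of $n$. If $\operatorname{Var}S_n\to\infty$, then $(S_n-\mathbb ES_n)/\sqrt{\operatorname{Var}S_n}\Rightarrow\mathcal N(0,1)$.

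Section 3 gives the applications to terminal chords and proves the limit law conjectured in [CY, §4.3].

The three moves, and the insight that they govern typical diagrams, are due to Courtiel and Yeats. Encoding matchings by insertion positions is classical. The reduction to independent indicators is in the spirit of Feller's treatment of the cycles of a random permutation [F].

## 2. Proof of Theorem 1

### Step 1. An injection

Let $2\le r<n$. A *code* is a string $x=(x_r,\dots,x_{n-1})$ with

$$
x_s\in\{1,\dots,2s-1\}\cup\{\mathsf A,\mathsf B\}.
$$

We call $\mathsf A$ and $\mathsf B$ *marks*. The entry $x_s$ has $2s+1$ possible values, so there are $(2n-1)!!/(2r-1)!!$ codes.

A code is *legal* if every mark is immediately preceded by a number. A legal code splits uniquely into blocks of the forms

$$
g,\qquad g\,\mathsf A,\qquad g\,\mathsf B,
$$

where $g$ is a number. We read these as moves 1, 2 and 3, respectively, at the gap $g$.

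Given $D\in\mathcal D_r$ and a legal code $x$, apply these moves to $D$ from left to right, and call the result $\Phi(D,x)$. Each block adds as many chords as it has entries. Thus a block starting at index $s$ acts on a diagram of size $s$, for which $x_s$ is a valid gap.

**Lemma 2.** *The map $\Phi$ is an injection from $\mathcal D_r\times\{\text{legal codes}\}$ into $\mathcal D_n$.*

*Proof.* Each move preserves connectedness. Indeed, if $UV$ is connected and $U,V$ are nonempty, then some chord has one end in $U$ and one in $V$. The chord $a$ crosses it, and $b$, if present, crosses $a$.

Each move can also be recovered from its result. Deleting the root $a$ leaves $UV$, $bUVb$ or $UbbV$. The first is connected. In the other two, $b$ is the only chord that crosses nothing, since $UV$ is connected of size at least $2$. The two ends of $b$ are adjacent only in the third case. This identifies the move and the diagram $UV$, and the position of the second $a$ identifies the gap.

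Undoing moves until the size is $r$ therefore recovers $(D,x)$. ∎

### Step 2. The injection is almost surjective

Choose $D\in\mathcal D_r$ and a code $x$ uniformly and independently. We do not condition on legality, so the entries $x_s$ are independent. Put $X_n^*=\Phi(D,x)$ if $x$ is legal. Otherwise let $X_n^*$ be any fixed element of $\mathcal D_n$.

**Lemma 3.** *If $r=r(n)<n$ tends to infinity, however slowly, then*

$$
\max_{E\subseteq\mathcal D_n}\bigl|\mathbb P(X_n\in E)-\mathbb P(X_n^*\in E)\bigr|\longrightarrow0 .
$$

*Proof.* For arbitrary $2\le r<n$, let $q_{r,n}$ be the probability that $x$ is legal. An illegal code begins with a mark or has two consecutive marks. Hence

$$
1-q_{r,n}\le\frac2{2r+1}+\sum_{s\ge r}\frac4{(2s+1)(2s+3)}=\frac4{2r+1}. \tag{1}
$$

Put $p_n=c_n/(2n-1)!!\le1$. By Lemma 2, the proportion of $\mathcal D_n$ covered by the image of $\Phi$ is exactly

$$
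\theta_{r,n}=\frac{c_r}{c_n}\cdot q_{r,n}\,\frac{(2n-1)!!}{(2r-1)!!}=q_{r,n}\,\frac{p_r}{p_n}. \tag{2}
$$

A proportion is at most $1$. So (1) and (2) give, for every fixed $r\ge2$,

$$
\liminf_{n\to\infty}p_n\ \ge\ \Bigl(1-\frac4{2r+1}\Bigr)p_r .
$$

Taking $r=2$, where $p_2=1/3$, shows that $\liminf p_n>0$. Letting $r\to\infty$ shows that $\liminf p_n\ge\limsup p_n$. Thus $p_n$ converges to a limit in $(0,1]$. (The limit is known to be $1/e$ [SE], but we do not need this.)

Now let $r=r(n)\to\infty$. Then $p_r/p_n\to1$ and $q_{r,n}\to1$, so $\theta_{r,n}\to1$ by (2).

Condition $X_n$ on lying in the image of $\Phi$, and condition $X_n^*$ on $x$ being legal. By Lemma 2, both conditional laws are uniform on that image. Conditioning on an event of probability $1-\delta$ changes any probability by at most $\delta$. The maximum in the lemma is therefore at most $(1-\theta_{r,n})+(1-q_{r,n})$, which tends to $0$. ∎

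### Step 3. A sum of independent variables

For large $n$, let $r=r(n)\ge2$ be the largest integer such that

$$
r+\max_{C\in\mathcal D_r}|f(C)|\le(\ln n)^{1/4}. \tag{3}
$$

Each fixed $r$ eventually satisfies (3), so $r(n)\to\infty$. By Lemma 3, it suffices to prove the theorem for $X_n^*$.

The blocks $g$, $g\mathsf A$ and $g\mathsf B$ increase $f$ by $\lambda_1$, $2\lambda_1+\alpha$ and $2\lambda_1+\beta$, respectively. So when $x$ is legal, which has probability tending to $1$,

$$
f(X_n^*)-\lambda_1n=\bigl(f(D)-\lambda_1r\bigr)+S_n, \tag{4}
$$

where

$$
S_n=\sum_{s=r}^{n-1}Y_s,\qquad Y_s=\alpha\,\mathbf 1_{\{x_s=\mathsf A\}}+\beta\,\mathbf 1_{\{x_s=\mathsf B\}} .
$$

By (3), the term $f(D)-\lambda_1r$ is $o(\sqrt{\ln n})$, uniformly in $D$. The $Y_s$ are independent and uniformly bounded. Each mark has probability $1/(2s+1)$ at index $s$, so

$$
\mathbb EY_s=\frac\mu s+O(s^{-2}),\qquad \operatorname{Var}Y_s=\frac{\sigma^2}s+O(s^{-2}).
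$$

Summing, and using $\ln r=o(\sqrt{\ln n})$, gives

$$
\mathbb ES_n=\mu\ln n+o(\sqrt{\ln n}),\qquad \operatorname{Var}S_n=\sigma^2\ln n+o(\ln n).
$$

Hence $(S_n-\mu\ln n)/\sqrt{\ln n}\Rightarrow\mathcal N(0,\sigma^2)$, by the CLT if $\sigma>0$ and by Chebyshev's inequality if $\sigma=0$. Together with (4), this proves Theorem 1. ∎

## 3. Terminal chords

A chord is *terminal* if no chord that starts later crosses it.

The *intersection order* of a connected diagram is defined recursively. List the root first. Then delete it and list the remaining connected components in order of their first endpoints, each in its own intersection order.

For a connected diagram $C$, define:

- $T(C)$, the number of terminal chords;
- $G(C)$, the number of pairs of terminal chords that are consecutive in the intersection order;
- $\tau(C)$, the index of the first terminal chord in that order.

Let $D$ be connected of size at least $2$. Its first chord is not terminal, since it crosses some chord and all other chords start later. Its last chord in the intersection order is terminal. This follows by induction, because deleting the root and passing to a component does not change whether a remaining chord is terminal.

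In each move, $a$ is not terminal and the chords of $D$ keep their status. The chord $b$, if present, crosses only $a$ and is therefore terminal. These facts give the following table.

| Move | Intersection order | Change in $T$ | Change in $G$ | New value of $\tau$ |
|:-:|:-:|:-:|:-:|:-:|
| 1 | $a,\ D$ | $0$ | $0$ | $\tau(D)+1$ |
| 2 | $a,\ b,\ D$ | $1$ | $0$ | $2$ |
| 3 | $a,\ D,\ b$ | $1$ | $1$ | $\tau(D)+1$ |

Theorem 1 now gives the two Gaussian laws of [CY, Corollaries 17 and 18].

**Corollary 4.** *As $n\to\infty$,*

$$
\frac{T(X_n)-\ln n}{\sqrt{\ln n}}\Rightarrow\mathcal N(0,1)
\qquad\text{and}\qquad
\frac{G(X_n)-\frac12\ln n}{\sqrt{\frac12\ln n}}\Rightarrow\mathcal N(0,1).
$$

The statistic $\tau$ is not covered by Theorem 1. Courtiel and Yeats obtained $\mathbb E\,\tau(X_n)\sim2n/3$ through another differential equation [CY, Theorem 23], and conjectured the limiting density of $\tau(X_n)/n$. Both statements follow from Lemma 3.

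**Theorem 5.** *Let $W$ be uniform on $[0,1]$. Then $\tau(X_n)/n\Rightarrow1-W^2$. The limit has density $\frac12(1-y)^{-1/2}$ on $[0,1)$, and $\mathbb E\,\tau(X_n)\sim2n/3$.*

*Proof.* Take $r=\lfloor\sqrt n\rfloor$. Let $M$ be the largest index $s$ with $x_s=\mathsf A$, or $0$ if there is none. For fixed $0<t<1$ and large $n$,

$$
\mathbb P(M\le tn)=\prod_{tn<s<n}\Bigl(1-\frac1{2s+1}\Bigr)
=\exp\Bigl(-\sum_{tn<s<n}\frac1{2s}+o(1)\Bigr)\longrightarrow\sqrt t .
$$

Thus $M/n\Rightarrow W^2$, and in particular $\mathbb P(M=0)\to0$.

Let $N$ be the number of marks $\mathsf B$ after index $M$. It is at most the total number of marks $\mathsf B$, so $\mathbb EN=O(\ln n)$. Hence $N/n\to0$ in probability.

Suppose that $x$ is legal and $M>0$, an event whose probability tends to $1$. By the table, the block ending at index $M$ resets $\tau$ to $2$. Each of the $n-1-M-N$ later blocks increases it by $1$. Therefore

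$$
\tau(X_n^*)=n+1-M-N .
$$

It follows that $\tau(X_n^*)/n\Rightarrow1-W^2$, and Lemma 3 transfers this to $X_n$.

The limit has distribution function $1-\sqrt{1-y}$, which gives the stated density. Finally, $0\le\tau(X_n)/n\le1$, so its expectation converges to $\mathbb E(1-W^2)=2/3$. ∎

## References

[B] P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.

[BCDH] O. Bodini, J. Courtiel, S. Dovgal and H.-K. Hwang, *Asymptotic distribution of parameters in random maps*, arXiv:1802.07112.

[CY] J. Courtiel and K. Yeats, *Terminal chords in connected chord diagrams*, Ann. Inst. Henri Poincaré D 4 (2017), 417–452; arXiv:1603.08596.

[CYZ] J. Courtiel, K. Yeats and N. Zeilberger, *Connected chord diagrams and bridgeless maps*, arXiv:1611.04611.

[F] W. Feller, *The fundamental limit theorems in probability*, Bull. Amer. Math. Soc. 51 (1945), 800–832.

[SE] P. R. Stein and C. J. Everett, *On a class of linked diagrams II. Asymptotics*, Discrete Math. 21 (1978), 309–318.
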